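\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbf{C}}
\newcommand\R{\mathbf{R}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\A{\mathbf{A}}
\newcommand\Half{\mathcal{H}}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\KK{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand\NN{\mathcal{N}}
\newcommand\OO{\mathcal{O}}
\newcommand\RR{\mathcal{R}}
\newcommand\pp{\mathfrak{p}}
\newcommand\oo{\mathfrak{o}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
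\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Theta constants on Shimura curves]{Theta constants generate modular forms\\ on compact Shimura curves and varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a quaternion division algebra over a totally real field, split at exactly one real place. The values of Riemann's theta function at the $\ell$-torsion points of the abelian varieties parametrized by the Shimura curve of $B$ are modular forms of weight~$1$. We prove that, for all multiples $\ell$ of a fixed integer, they generate every modular form of weight $\geq 3$ of their own level. In general $3$ cannot be replaced by~$2$. It follows that the curve of this level is cut out by quartics, which can be found by linear algebra from the theta constants of a single abelian variety. This extends to compact Shimura curves Khuri-Makdisi's results on Eisenstein series of weight~$1$. We also prove that on any compact Shimura subvariety of $\mathcal{A}_g$, for all large even $n$, the theta constants of order $n$ generate every modular form of level $(n,2n)$ and Siegel weight $\geq 2g+4$.
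\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

Let $Z$ be a point of the Siegel half space $\Half_g$, and let $A_Z=\C^g/(Z\Z^g+\Z^g)$. For $r,s\in\Q^g$, the theta constant
\begin{equation}
\label{eq:char}
\theta[r,s](Z)=\sum_{m\in\Z^g}\exp\bigl(\pi i\,{}^t(m+r)Z(m+r)+2\pi i\,{}^t(m+r)s\bigr)
\end{equation}
is, apart from an exponential factor, the value of Riemann's theta function at the torsion point $Zr+s$ of $A_Z$. If $\ell$ is even, the constants attached to the $\ell$-torsion points are modular forms of weight $1/2$ on Igusa's group $\Gamma(n,2n)$, where $n=\ell^2$. They have a moduli interpretation, due to Mumford~\cite{MumfordEq}: they are the projective coordinates of the origin of $A_Z$, in an embedding that is normalized by a level structure. This article concerns the ring $\RR(n)$ that they generate when $Z$ is confined to a compact Shimura variety.

Our starting point is the work of Khuri-Makdisi~\cite{KM}. He showed that the slopes of the lines through the $\ell$-torsion points of an elliptic curve, which are Eisenstein series of weight~$1$, generate all modular forms of weight $\geq2$ on $\Gamma(\ell)$ when $\ell\geq3$. From this he obtained equations for $X(\ell)$ using only one elliptic curve. He proposed extending this theory to indefinite quaternion algebras and their Shimura curves. Those curves have no cusps, and hence neither Eisenstein series nor $q$-expansions. The related spanning theorems in~\cite{BorisovGunnells,RaumXia,Branchereau} all concern modular curves.

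We show that theta constants can take the place of Eisenstein series. Let $B$ be a quaternion division algebra over a totally real field $F$, split at exactly one real place. Its Shimura curve parametrizes abelian varieties of dimension $g=2[F:\Q]$, and the functions~\eqref{eq:char} restrict to forms of weight~$1$ on it. Our main result, Theorem~\ref{theorem5.1}, is that \emph{for all multiples $\ell$ of a fixed integer $\ell_0$, the ring $\RR(\ell^2)$ contains every modular form of weight $\geq3$ and level $(\ell^2,2\ell^2)$.} These levels are cofinal among the congruence subgroups. The bound $3$ is sharp: for discriminant $21$ over $\Q$, the statement fails in weight~$2$ at every level (Proposition~\ref{proposition5.2}). In Theorem~\ref{theorem5.3} we deduce that the theta constants embed the Shimura curve, that its ideal is generated in degrees $\leq4$, and that equations for it can be read off from one abelian variety.

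The method also works in higher dimension. Theorem~\ref{theorem3.5} states that \emph{on any compact Shimura subvariety of $\mathcal{A}_g$, for all large even $n$, the theta constants of order $n$ generate every modular form of level $(n,2n)$ and Siegel weight $\geq2g+4$.} This should be compared with Igusa's theorem~\cite{Igusa64,IgusaBook} that one recovers the Siegel modular forms from the ring of theta constants by normalization. For the Siegel modular variety itself, normalization can add forms of arbitrarily large weight~\cite{Igusa81,FSM}. On a compact variety embedded by theta constants, Serre's vanishing theorem gives generation in all weights beyond some bound, but that bound depends on the level. The point of our two theorems is that the bound is fixed.

Siegel modular forms and theta constants have been restricted to Shimura curves before, in order to study particular discriminants or CM points~\cite{HM,BayerGuardia,BabaGranath,LinYang}. For other ways to obtain equations of Shimura curves, or values of forms on them, see~\cite{Elkies,GuoYang,Nelson}. We know of no earlier theorem that theta constants generate in a weight independent of the level.

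Our proofs study the kernel $\kappa(Z,Z')=\sum\theta(Z)\overline{\theta(Z')}$, summed over the theta constants of order $n$. The integral operator with kernel $\kappa^k$ takes its values in $\RR(n)$, so it is enough to show that it is injective. In the usual solution of the basis problem~\cite{Bocherer}, one averages such a kernel over a genus of lattices and applies the doubling method~\cite{GPSR}. We cannot average, because the other lattices in the genus need not give products of theta constants of the same level. Instead, Section~\ref{section2} estimates $\kappa$ itself in the manner of the circle method, with Hecke correspondences as the major arcs. Section~\ref{section3} deduces the result in higher dimension. In weight~$3$ on a curve, these estimates are not enough to make the error small. We show in Section~\ref{section4} that the main term is an invertible Euler product of Hecke operators, and that the error has bounded Hilbert--Schmidt norm. This bounds the dimension of the space of missing forms. In Section~\ref{section5} we eliminate that space, using the idea of Sarnak and Xue~\cite{SarnakXue} that forms which are new at a large level occur with large multiplicity.

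All of our results are in characteristic zero. We have not made $\ell_0$, or the lower bound on $n$, explicit. Some dependence of $\ell_0$ on $B$ is unavoidable, since the number of theta constants does not grow with the discriminant, while the genus does.

\section{Theta constants and estimates for their kernel}
\label{section2}

Throughout, $n\geq4$ is even, $\Lambda=\Z^g\oplus\Z^g$, and $W=\Lambda\otimes\Q$ carries the symplectic form $E((a,b),(a',b'))={}^ta\,b'-{}^ta'\,b$. Implied constants in this section depend only on~$g$.

\begin{definition}
\label{definition2.1}
The \emph{theta constants of order $n$} are
\[
\theta_a(Z)=\sum_{x\equiv a\ (\mathrm{mod}\ n)}\exp(\pi i\,{}^txZx/n),\qquad a\in(\Z/n\Z)^g .
\]
For $n=\ell^2$ they have the same span as the $\theta[r,s]$ with $r,s\in\ell^{-1}\Z^g$. Let $\Gamma(n)\subset\Sp(\Lambda)$ be the principal congruence subgroup. Sending $\gamma$ to the function $u\mapsto E(u,\gamma u)/n \bmod 2$ defines a homomorphism $\Gamma(n)\to\Hom(\Lambda,\Z/2\Z)$. Its kernel is $\Gamma(n,2n)$.
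\end{definition}

We recall Weil's description~\cite{Weil} of these functions. Let $\psi$ be the character of $\A/\Q$ whose real component is $\exp(2\pi it/n)$. For $w=(a,b)\in W\otimes\A$ and $\varphi\in L^2(\A^g)$, put $\rho(w)\varphi(x)=\psi({}^tbx+{}^tab/2)\varphi(x+a)$. Then
\begin{equation}
\label{eq:heis}
\rho(u)\rho(v)=\psi(E(u,v)/2)\,\rho(u+v).
\end{equation}
For a Schwartz function $\varphi$, let $\Theta(\varphi)=\sum_{x\in\Q^g}\varphi(x)$. Poisson summation in $b$ gives
\begin{equation}
\label{eq:poisson}
\Theta(\varphi_1)\overline{\Theta(\varphi_2)}=\sum_{w\in W}\langle\rho(w)\varphi_1,\varphi_2\rangle .
\end{equation}
The group $\Sp(W)$ has a unitary representation $\omega$ on $L^2(\A^g)$ that preserves $\Theta$ and satisfies $\omega(\delta)\rho(w)=\rho(\delta w)\omega(\delta)$. We write $\rho=\rho_\infty\otimes\rho_f$ and $\omega(\delta)=\omega_\infty(\delta)\otimes\omega_f(\delta)$. The two unitary factors of $\omega(\delta)$ are determined up to reciprocal scalars.

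For $Z\in\Half_g$ with imaginary part $Y$, consider the unit vector
\[
\varphi_Z(x)=(2/n)^{g/4}(\det Y)^{1/4}\exp(\pi i\,{}^txZx/n)\in L^2(\R^g),
\]
and the norm $\abs{(a,b)}_Z^2={}^t\overline{(Za+b)}\,Y^{-1}(Za+b)$ on $W\otimes\R$. This norm is self-dual with respect to $E$. We let $\Sp_{2g}(\R)$ act on $\Half_g$ by the rule $\abs{\delta w}_{\delta Z}=\abs{w}_Z$. Then $\omega_\infty(\delta)\varphi_Z=\epsilon(\delta,Z)\varphi_{\delta Z}$ with $\abs{\epsilon(\delta,Z)}=1$. Put $\beta(Z,Z')=\langle\varphi_Z,\varphi_{Z'}\rangle$. If $\abs{\cdot}_Z^2$ has eigenvalues $\exp(\pm2\lambda_j)$, $1\leq j\leq g$, relative to $\abs{\cdot}_{Z'}^2$, then
\begin{gather}
\label{eq:beta}
\abs{\beta(Z,Z')}^2=\prod_j(\cosh\lambda_j)^{-1},\\
\label{eq:gauss}
\abs{\langle\rho_\infty(w)\varphi_Z,\varphi_{Z'}\rangle}
=\abs{\beta(Z,Z')}\exp\Bigl(-\frac{\pi}{n}\min_{u+v=w}\bigl(\abs u_Z^2+\abs v_{Z'}^2\bigr)\Bigr).
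\end{gather}
Indeed, one can move $Z$ and $Z'$ simultaneously to imaginary diagonal matrices, and both formulas then reduce to Gaussian integrals in one variable.

For a Schwartz function $\xi$ on $\A_f^g$, put $\theta^\xi(Z)=\Theta(\varphi_Z\otimes\xi)$. Thus
\begin{equation}
\label{eq:transf}
\theta^\xi(Z)=\epsilon(\delta,Z)\,\theta^{\omega_f(\delta)\xi}(\delta Z).
\end{equation}
Let $V_n$ be the space of vectors fixed by $\rho_f(n\Lambda)$, and let $P$ be the orthogonal projection onto it. The indicator functions $\xi_a$ of the sets $a+n\widehat\Z^g$ form an orthogonal basis of $V_n$, with $\norm{\xi_a}^2=n^{-g}$, and $\theta^{\xi_a}=(2/n)^{g/4}(\det Y)^{1/4}\theta_a$. As $u$ runs over representatives of $\Lambda/n\Lambda$, the operators $\rho_f(u)$ form an orthogonal basis of $\operatorname{End}V_n$. For $\gamma\in\Gamma(n,2n)$, equation~\eqref{eq:heis} shows that $\omega_f(\gamma)$ commutes with them on $V_n$. It is therefore a scalar on $V_n$, and we normalize this scalar to be~$1$.

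\begin{definition}
\label{definition2.2}
The \emph{theta kernel} is $\kappa(Z,Z')=\sum_a\theta^{\xi_a}(Z)\overline{\theta^{\xi_a}(Z')}$. For $\delta\in\Sp(W)$ and $w\in W$, define
\begin{gather*}
\Lambda_\delta=\{u\in\Lambda\mid\delta u-u\in n\Lambda\},\qquad \nu(\delta)=[\Lambda:\Lambda_\delta],\\
t_\delta(w)=n^{-g}\tr\bigl(\rho_f(w)\omega_f(\delta)P\bigr),\\
m_\delta(Z,Z')=t_\delta(0)\,\epsilon(\delta,Z)\,\beta(\delta Z,Z'),\qquad
h_\delta(Z,Z')=\nu(\delta)^{1/2}\abs{\beta(\delta Z,Z')}^{-1}.
\end{gather*}
Give $W\oplus W$ the form $E\oplus(-E)$ and the norm $\norm{(u,v)}^2=\abs u_Z^2+\abs v_{Z'}^2$. Put
\[
\LL=\{(u,v)\in\Lambda\oplus\Lambda\mid u\equiv v \bmod n\},\qquad M_\delta=\{(u,\delta u)\mid u\in\Lambda_\delta\}.
\]
\end{definition}

The lattice $\LL$ has covolume $n^{2g}$ and is self-dual for $(E\oplus(-E))/n$. Its intersection with the graph of $\delta$ is $M_\delta$. From~\eqref{eq:beta} we get $h_\delta\geq1$ and
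\begin{equation}
\label{eq:covol}
\covol(M_\delta)=2^gh_\delta^2 .
\end{equation}

\begin{lemma}
\label{lemma2.3}
We have $\abs{t_\delta(w)}\leq\nu(\delta)^{-1/2}$, and hence $\abs{m_\delta}\leq h_\delta^{-1}$. If $t_\delta(w)\neq0$, then
\begin{equation}
\label{eq:support}
E(w,\delta u)\equiv E(u,\delta u)/2\pmod{n\Z}\qquad\text{for all }u\in\Lambda_\delta .
\end{equation}
\end{lemma}

\begin{proof}
The function $\abs{t_\delta}$ is periodic under $n\Lambda$. By the Plancherel formula for the Heisenberg group, $\sum_{w\in W/n\Lambda}\abs{t_\delta(w)}^2$ is a fixed multiple of the squared Hilbert--Schmidt norm of $\omega_f(\delta)P$. So it is independent of $\delta$. It equals $1$, because $\abs{t_1}$ is the indicator function of $n\Lambda$.

For $u\in\Lambda$, the operator $\rho_f(u)$ commutes with $P$. Conjugating by it gives
\[
n^gt_\delta(w)=\tr\bigl(\rho_f(-u)\rho_f(w)\rho_f(\delta u)\omega_f(\delta)P\bigr).
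\]
Hence $\abs{t_\delta}$ is periodic under $n\Lambda+(\delta-1)\Lambda$, which contains $n\Lambda$ with index $\nu(\delta)$. This proves the bound. If $u\in\Lambda_\delta$, then by~\eqref{eq:heis} the same identity reads $t_\delta(w)=\psi_f(E(w,\delta u)-E(u,\delta u)/2)\,t_\delta(w)$, which gives~\eqref{eq:support}.
\end{proof}

The two parts of the next proposition play the roles of Weyl's inequality and of the approximation on a major arc.

\begin{proposition}
\label{proposition2.4}
\begin{enumerate}
\item We have $\abs{\kappa(Z,Z')}^2\leq n^{-g}\sum_{x\in\LL}\exp(-\pi\norm x^2/2n)$.
\item If $M_\delta$ contains $2g$ linearly independent vectors of length at most $r$, where $r\leq\sqrt n$, then
$\abs{\kappa-m_\delta}\ll h_\delta^{-1}\exp(-n/2r^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u\in\Lambda$, put $c_Z(u)=\sum_a\theta^{\rho_f(u)\xi_a}(Z)\overline{\theta^{\xi_a}(Z)}$. The number $\abs\kappa^2$ is the inner product of the matrix $\bigl(\theta^{\xi_a}(Z)\overline{\theta^{\xi_b}(Z)}\bigr)_{a,b}$ with the corresponding matrix for $Z'$. Parseval's identity for the basis $\{\rho_f(u)\}$ therefore gives
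\[
\abs{\kappa(Z,Z')}^2=n^{-g}\sum_{u\in\Lambda/n\Lambda}c_Z(u)\overline{c_{Z'}(u)} .
\]
By \eqref{eq:poisson} and~\eqref{eq:gauss}, we have $\abs{c_Z(u)}\leq\sum_{w\in-u+n\Lambda}\exp(-\pi\abs w_Z^2/2n)$. This proves~(1).

For (2), apply~\eqref{eq:poisson} to $\omega(\delta)(\varphi_Z\otimes\xi_a)$ and $\varphi_{Z'}\otimes\xi_a$, and sum over $a$:
\[
\kappa(Z,Z')=\epsilon(\delta,Z)\sum_{w\in W}t_\delta(w)\langle\rho_\infty(w)\varphi_{\delta Z},\varphi_{Z'}\rangle .
\]
The term $w=0$ is $m_\delta$. For $u\in\Lambda_\delta$ we have $E(u,\delta u)\in n\Z$. So if $t_\delta(w)\ne0$, then by~\eqref{eq:support} the functional $y:(u,\delta u)\mapsto2E(w,\delta u)/n$ belongs to the dual lattice of $M_\delta$. The minimum in~\eqref{eq:gauss}, taken at $(\delta Z,Z')$, is the quadratic form dual to $\abs\cdot_{\delta Z}^2+\abs\cdot_{Z'}^2$, so it equals $n^2\norm y^2/4$. Thus
\[
\abs{\kappa-m_\delta}\leq h_\delta^{-1}\sum_{y\neq0}\exp(-\pi n\norm y^2/4).
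\]
Every nonzero $y$ in the dual lattice has length at least $1/r$. Hence at most $(2x+1)^{2g}$ of them have length $\leq x/r$. The estimate follows, since $\pi/4>1/2$ and $n/r^2\geq1$.
\end{proof}

\section{The ring $\RR(n)$ on a compact Shimura variety}
\label{section3}

Fix an algebraic subgroup $G\subset\Sp(W)$ over $\Q$, and a closed, connected, totally geodesic complex submanifold $\DD\subset\Half_g$ that is stable under $G(\R)$. Put $\Gamma=G(\Q)\cap\Sp(\Lambda)$, and assume that $\Gamma\Omega=\DD$ for some compact set $\Omega$. Every compact connected Shimura variety of Hodge type gives such data, with $G$ the derived group. (The orbit $\DD$ of $G(\R)^0$ is stable under all of $G(\R)$, because the stabilizer of a point is a maximal compact subgroup and meets every component.) From now on, implied constants may depend on these data and on the weight, but never on $n$, $Z$, or~$Z'$.

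\begin{definition}
\label{definition3.1}
Put $\Gamma_n=\Gamma\cap\Gamma(n,2n)$ and $X_n=\Gamma_n\backslash\DD$. Let $\MM_k(n)$ be the space of functions $f$ on $\DD$ such that $(\det Y)^{-k/4}f$ is holomorphic and $f|\gamma=f$ for all $\gamma\in\Gamma_n$. Here $(f|\delta)(Z)=\epsilon(\delta,Z)^kf(\delta Z)$. Let $\RR(n)=\bigoplus_k\RR_k(n)$ be the graded algebra generated by the $\theta^\xi|_\DD\in\MM_1(n)$, for $\xi\in V_n$.
\end{definition}

Thus $\MM_k(n)$ consists of the modular forms of Siegel weight $k/2$ for the $k$th power of the theta multiplier, normalized so that $\abs f$ is a function on $X_n$. We have $\MM_k(n)=H^0(X_n,L^k)$ for a positive line bundle $L$ on the compact manifold $X_n$. The space $\RR_1(n)$ has no base points, because the $n$th power of a polarization has none.

We need three counting lemmas. For a finite abelian group $H$, let $b(H)$ be the number of symmetric bilinear maps $H\times H\to\Q/\Z$. This number arises as follows. Suppose that $H=H^\perp$ inside a finite abelian group with a nondegenerate alternating pairing. Then $H$ has at most $b(H)$ isotropic complements. Indeed, any one of them is dual to $H$, and the others are the graphs of the symmetric maps from it to~$H$.

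\begin{lemma}
\label{lemma3.2}
If $s>d+2$, then $\sum_{\Lambda'}b(\Z^d/\Lambda')[\Z^d:\Lambda']^{-s}\leq\zeta(s-d-1)$, where $\Lambda'$ runs over the sublattices of finite index in $\Z^d$.
\end{lemma}

\begin{proof}
The sum is an Euler product, so we consider only indices that are powers of a prime $p$. Each $\Lambda'$ has a unique basis $v_i=a_ie_i+\sum_{j<i}c_{ij}e_j$ with $a_i>0$ and $0\leq c_{ij}<a_j$. Choose the values $(e_i,e_j)$, $j\leq i$, of a symmetric form in lexicographic order. The relations $(v_i,e_j)=(e_i,v_j)=0$ leave at most $\gcd(a_i,a_j)$ choices at each step. So the lattices with given $a_1,\dots,a_d$ contribute at most
\begin{equation}
\label{eq:count}
\prod_ia_i^{d-i+1}\prod_{j<i}\gcd(a_i,a_j)\leq\prod_ia_i^{d-c(i)}
\end{equation}
to $\sum b(\Z^d/\Lambda')$, where $c(i)$ is the number of $j<i$ with $a_j=1$. Put $x_c=p^{d-c-s}$. The block of entries $a_i>1$ with $c(i)=c$ contributes a factor of at most
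\[
\sum_{m\geq0}\Bigl(\frac{x_c}{1-x_c}\Bigr)^m=\frac{1-x_c}{1-2x_c}\leq\frac{1-x_c}{1-x_{c-1}} .
\]
The product over $c\geq0$ telescopes to $(1-p^{d+1-s})^{-1}$.
\end{proof}

\begin{lemma}
\label{lemma3.3}
For a sublattice $\Lambda'\subset\Lambda$ of finite index, at most $b(\Lambda/\Lambda')$ cosets $\Gamma(n)\delta$ have $\Lambda_\delta=\Lambda'$. Moreover, if $k\geq4g+8$, then
\[
\sum_{\delta\in\Gamma(n,2n)\backslash\Sp(W)}\abs{t_\delta(0)}^k\leq\zeta(2)<2 .
\]
\end{lemma}

\begin{proof}
The coset $\Gamma(n)\delta$ is determined by the self-dual lattice $\LL_\delta=(\delta^{-1}\oplus1)\LL$. The intersection $I=\LL\cap\LL_\delta$ is $\{(u,v)\in\LL\mid u\in\Lambda_\delta\}$, and its dual is $I^*=\LL+\LL_\delta$. So $\LL_\delta/I$ is an isotropic complement to $\LL/I\cong\Lambda/\Lambda_\delta$ in $I^*/I$. This proves the first assertion.

For $\gamma\in\Gamma(n)$ and $u\in\Lambda_\delta$, we have $E(u,\gamma\delta u)\equiv E(u,\gamma u)+E(u,\delta u)\pmod{2n}$. By~\eqref{eq:support}, the condition $t_{\gamma\delta}(0)\neq0$ therefore prescribes the restriction to $\Lambda_\delta$ of the image of $\gamma$ in $\Hom(\Lambda,\Z/2\Z)$. So at most $\nu(\delta)$ of the cosets of $\Gamma(n,2n)$ in $\Gamma(n)\delta$ contribute, each by at most $\nu(\delta)^{-k/2}$. Now apply Lemma~\ref{lemma3.2} with $d=2g$ and $s=k/2-1$.
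\end{proof}

By a \emph{Lagrangian} of a lattice in $W\oplus W$ we mean its intersection with a maximal isotropic rational subspace. Our majorant for the powers of $\kappa$ is
\[
\EE(Z,Z')=\sum_{M}\covol(M)^{-(2g+3)},
\]
where $M$ runs over the Lagrangians of $\LL$. It is a symmetric function on $X_n\times X_n$, invariant under the diagonal action of $\Gamma$.

\begin{lemma}
\label{lemma3.4}
For $Z\in\DD$, we have $\int_{X_n}\EE(Z,Z')\,dZ'\ll1$.
\end{lemma}

\begin{proof}
It suffices to bound $\sum_{\gamma\in\Gamma_n\backslash\Gamma}\EE(Z,\gamma Z')$ for $Z,Z'\in\Omega$. The term indexed by $\gamma$ can be computed from the norm at $(Z,Z')$ and the lattice $\{(u,v)\mid u\equiv\gamma v \bmod n\}$. This lattice is the preimage of a subgroup $\Delta=\Delta^\perp$ of $(\Lambda/n\Lambda)^2$, and each $\Delta$ arises from at most $2^{2g}$ cosets~$\gamma$.

Fix a Lagrangian $M$ of $\Lambda\oplus\Lambda$. Let $M'$ be the preimage of $\Delta$ in $M$, and use bars for images in $(\Lambda/n\Lambda)^2$. Then $\Delta/\overline{M'}$ is an isotropic complement to $\overline M/\overline{M'}$ in $\overline{M'}^\perp/\overline{M'}$. Lemma~\ref{lemma3.2} gives $\sum_\Delta[M:M']^{-(2g+3)}\leq\zeta(2)$. We are left with $\sum_M\covol(M)^{-(2g+3)}$, which does not involve $n$. This is the majorant of the Siegel Eisenstein series of degree $2g$ and weight $2g+3$, at the point $\operatorname{diag}(Z,-\overline{Z'})$. It converges locally uniformly, because the weight exceeds $2g+1$; see~\cite{Klingen}.
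\end{proof}

\begin{theorem}
\label{theorem3.5}
For all sufficiently large even $n$, we have $\RR_k(n)=\MM_k(n)$ for every $k\geq4g+8$.
\end{theorem}

\begin{proof}
The metrics on $L$ and on the canonical bundle of $X_n$ come from fixed metrics on $\DD$. So Kodaira's theorem gives a $k_1$, independent of $n$, such that $L^k$ has no higher cohomology for $k\geq k_1$. By the Castelnuovo--Mumford lemma~\cite{MumfordQuad}, applied to the direct image of $\OO_{X_n}$ in the projective space of $\RR_1(n)$, we have $\RR_1(n)\MM_k(n)=\MM_{k+1}(n)$ for $k\geq k_1+\dim\DD$. Only finitely many $k$ remain, so we may fix $k\geq4g+8$.

Our first claim is that, as $n\to\infty$, uniformly on $\DD\times\DD$,
\begin{equation}
\label{eq:approx}
\kappa^k=\sum_{\delta\in G(\Q)}m_\delta^k+o(1)\,\EE .
\end{equation}
By Siegel's reduction theory, $\LL$ has a symplectic basis in which $\norm\cdot^2/n$ is comparable to $\sum_{i=1}^{2g}(y_i^{-1}a_i^2+y_ib_i^2)$, with all $y_i\gg1$. The sum in Proposition~\ref{proposition2.4}(1) is then $\ll\prod y_i^{1/2}$. Hence
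\begin{equation}
\label{eq:siegel}
\abs\kappa^2\ll\covol(M)^{-1}
\end{equation}
for the Lagrangian $M=\{b_1=\dots=b_{2g}=0\}$.

Let $C\geq1$. By~\eqref{eq:covol}, and since $k/2\geq2g+4$, the $\delta$ with $\covol(M_\delta)>C$ contribute $O(\EE/C)$ to~\eqref{eq:approx}. If every Lagrangian has covolume $>C$, then also $\kappa^k=O(\EE/C)$, by~\eqref{eq:siegel}.

Suppose instead that some Lagrangian $M$ has covolume $\leq C$. Since $Z,Z'\in\Gamma\Omega$, the nonzero vectors of $\Lambda\oplus\Lambda$ have length $\gg1$. By Minkowski's theorem, $M$ contains $2g$ independent vectors of length at most some $r=r(C)$. The symplectic form takes values in $n\Z$ on $\LL$. So if $n>r^2$, any two such Lagrangians are orthogonal, and $M$ is unique.

Write $Z=\gamma_1Z_1$ and $Z'=\gamma_2Z_2$ with $\gamma_i\in\Gamma$ and $Z_i\in\Omega$. The lattice $M_1=(\gamma_1^{-1}\oplus\gamma_2^{-1})M$ belongs to a finite list that depends only on $C$. Its elements $(u,v)$ satisfy $v\equiv\gamma u \bmod n$, where $\gamma=\gamma_2^{-1}\gamma_1$. For large $n$, it therefore contains no nonzero vector $(0,v)$. So it lies in the graph of an element $\delta_1\in\Sp(W)$ from a finite list, and $t\delta_1\equiv t\gamma\bmod n$ for a bounded integer $t\geq1$. If $\Pi$ is one of a fixed set of integer polynomials defining $G$, then the integer $t^{\deg\Pi}\Pi(\delta_1)$ is bounded and divisible by $n$. Hence $\delta_1\in G(\Q)$ for large $n$, and $M=M_\delta$ with $\delta=\gamma_2\delta_1\gamma_1^{-1}\in G(\Q)$. Proposition~\ref{proposition2.4}(2) now gives $\abs{\kappa^k-m_\delta^k}\ll\exp(-n/2r^2)\,\EE$. Since $C$ is arbitrary, this proves~\eqref{eq:approx}.

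Let $T$ and $T_0$ be the integral operators on $X_n$ with kernels $\kappa^k$ and $\sum_{\delta\in G(\Q)}m_\delta^k$. By \eqref{eq:approx}, Lemma~\ref{lemma3.4} and Schur's test, the $L^2$ operator norm of $T-T_0$ tends to~$0$. To compute $T_0$, we use the following identity, for $f\in\MM_k(n)$ and $0<c<1$:
\begin{equation}
\label{eq:reproduce}
\int_{\abs{\beta(Z,Z')}\geq c}\beta(Z,Z')^kf(Z')\,dZ'=f(Z)\int_{\abs{\beta(Z,Z')}\geq c}\abs{\beta(Z,Z')}^{2k}\,dZ' .
\end{equation}
The integrals are over subsets of $\DD$, and the identity holds for every $k\geq1$. Indeed, $f(Z')/\beta(Z',Z)^k$ is holomorphic in $Z'$. In the bounded model of $\Half_g$ centered at $Z$, the scalar rotations preserve $\DD$, its measure, and $\abs{\beta(Z,\cdot)}$. So~\eqref{eq:reproduce} is the mean value property.

For our $k$, Lemma~\ref{lemma3.4} shows that $\abs{\beta(Z,\cdot)}^k$ is integrable on $\DD$, so we may let $c\to0$. The integral on the right tends to a constant $c_k>0$, independent of $Z$ and $n$. For $\gamma\in\Gamma_n$ we have $m_{\gamma\delta}(Z,\gamma Z')^kf(\gamma Z')=m_\delta(Z,Z')^kf(Z')$. Unfolding therefore gives
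\begin{equation}
\label{eq:unfold}
T_0f=c_k\sum_{\delta\in\Gamma_n\backslash G(\Q)}t_\delta(0)^k\,f|\delta .
\end{equation}
The trivial coset contributes $c_kf$. Each $f|\delta$ has the same mean square as $f$, computed on a common finite cover. Lemma~\ref{lemma3.3} thus yields $\norm{T_0f}\geq c_k(2-\zeta(2))\norm f$. It follows that $T$ is injective on $\MM_k(n)$ for large $n$. Its image lies in $\RR_k(n)$, so $\RR_k(n)=\MM_k(n)$.
\end{proof}

\section{Shimura curves, the cube of the kernel, and Hecke operators}
\label{section4}

For the rest of this article, $B$ is a quaternion division algebra over a totally real field $F$, split at exactly one real place. We write $\Tr$ for the trace from $F$ to $\Q$. Fix a hereditary order $O\subset B$ and a pure quaternion $\mu$ of totally positive norm, such that the alternating form
\[
E(x,y)=\Tr\trd(x\mu^{-1}\bar y)
\]
is integral and unimodular on $O$. Equivalently, the dual of $O$ for $\Tr\circ\trd$ is $O\mu^{-1}=\mu^{-1}O$.

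\begin{remark}
\label{remark4.1}
Such a pair always exists. If $F=\Q$ and $B$ has discriminant $D$, one can take a maximal order and any $\mu\in O$ with $\mu^2=-D$. In general, let $\mathfrak D$ be the discriminant of $B$ and $\mathfrak d$ the different of $F$. Choose a prime $\mathfrak q\nmid\mathfrak D$ for which $\mathfrak{Dqd}^2$ has a totally positive generator $d$. Then $F(\sqrt{-d})$ embeds in $B$; let $\mu$ be the image of $\sqrt{-d}$. At each prime $\pp$, divide $\mu$ by a local generator of $\mathfrak d$ to get an element $\mu_0$. Take $O_\pp$ to be a maximal order containing $\mu_0$ if $\pp\ne\mathfrak q$, and the Eichler order whose radical is generated by $\mu_0$ if $\pp=\mathfrak q$.
\end{remark}

We take $W=B$, $\Lambda=O$ and $g=2[F:\Q]$. The group $G$ consists of the elements of norm~$1$, viewed over $\Q$ and acting by left multiplication. A point $\tau$ of the upper half plane gives a complex structure on $B\otimes\R$, as follows. At the split place, multiply on the left by an element of order $4$ in $\SL_2(\R)$ that fixes $\tau$. At the other places, multiply on the right by $\pm\mu/\sqrt{\nrd\mu}$. The signs are chosen so that $E$ is a polarization. This identifies the upper half plane with a submanifold $\DD\subset\Half_g$ as in Section~\ref{section3}. If $F=\Q$, the $A_Z$ are the usual abelian surfaces with quaternionic multiplication. We use the hyperbolic metric and measure on $\DD$. Equation~\eqref{eq:beta} becomes
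\begin{equation}
\label{eq:cosh}
\abs{\beta(Z,Z')}^{-1}=\cosh\bigl(\dist(Z,Z')/2\bigr).
\end{equation}
Put $N=n^{g/2}$. Since $G$ is a form of $\SL_2^{g/2}$, we have $\vol(X_n)\ll N^3$.

\begin{proposition}
\label{proposition4.2}
There is a constant $c_0>0$ such that, on $\DD\times\DD$,
\[
\kappa^3=\sum_{\delta\in G(\Q),\ h_\delta\leq c_0N}m_\delta^3+O(N^{-3}).
\]
\end{proposition}

\begin{proof}
The lattices $\LL$ and $M_\delta$, for $\delta\in G(\Q)$, are right $O$-modules. Right multiplication by an element of $B$ commutes with $G(\R)$, so its operator norm is independent of $Z,Z'\in\DD$. As $B$ is a division algebra, multiplying a vector $x\neq0$ by a fixed $\Z$-basis of $O$ gives $2g$ independent vectors of length $\ll\norm x$. So all the successive minima of $M_\delta$ are comparable to the first, $r_\delta$, and $h_\delta\asymp r_\delta^g$.

Let $x=(u,v)$ be a shortest nonzero vector of $\LL$, of length $r$. Let $r'$ be the least length of a vector of $\LL$ outside $xB$. Half of the successive minima of $\LL$ are $\asymp r$, and half are $\asymp r'$. So $rr'\asymp n$ and $r\ll\sqrt n\ll r'$. The sum in Proposition~\ref{proposition2.4}(1) is therefore $\ll(\sqrt n/r)^{2g}$, and
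\begin{equation}
\label{eq:minor}
\abs\kappa\ll r^{-g}.
\end{equation}

Suppose that $r\leq c\sqrt n$, where $c$ is a small constant. On our generators of $xO$, the symplectic form takes values that are divisible by $n$ and smaller than $n$ in absolute value. So $xB$ is isotropic. Since $E(ua,ua')=\Tr\bigl(\nrd(u)\trd(a\mu^{-1}\overline{a'})\bigr)$, this means that $\nrd u=\nrd v$. Hence $xB$ is the graph of $\delta=vu^{-1}\in G(\Q)$, and $r_\delta=r$. By Proposition~\ref{proposition2.4}(2), there is a $c'>0$ with
\begin{equation}
\label{eq:major}
\abs{\kappa^3-m_\delta^3}\ll r^{-3g}\exp(-c'n/r^2)\ll N^{-3}.
\end{equation}
Choose $c_0$ so small that $h_\delta\leq c_0N$ forces both $r_\delta\leq c\sqrt n$ and $r_\delta<r'$. Then the sum in the proposition has at most one term, namely the one just found. If it has that term, we use~\eqref{eq:major}. If it is empty, then $r\gg\sqrt n$, and we use~\eqref{eq:minor}.
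\end{proof}

In weight~$3$, the series~\eqref{eq:unfold} cannot be controlled by absolute values, and we need its Euler product. The group $G$ is contained in the unitary group of $B$, viewed as a skew-Hermitian plane over $F(\mu)$. The metaplectic cover splits over the adelic points of such a group, compatibly with its splitting over the rational points~\cite[\S3.1]{GR}. So $\omega$ extends from $G(\Q)$ to a true representation $\omega_\infty\otimes\bigotimes_p\omega_p$ of $G(\A)$, smooth at the finite places. The stabilizer of $Z$ in $G(\R)$ acts on $\varphi_Z$ by a square root of its complex determinant on $B\otimes\R$. Hence the $\theta^\xi$ are holomorphic forms of classical weight~$1$.

Let $\MM_k$ denote the space of holomorphic forms of classical weight $k$ on all congruence subgroups of $G(\Q)$. By strong approximation it is an admissible representation $R$ of $G(\A_f)$. It is unitary for the normalized Petersson product, and $f|\delta=R(\delta^{-1})f$ for $\delta\in G(\Q)$.

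\emph{From now on $n=\ell^2$ is a square.} The substitution $x\mapsto\ell x$ identifies the representations $\omega$ for the different $n$ with one another. The spaces $V_n$ then increase under divisibility, and their union is the whole Schwartz space. They all contain the vector $\xi^0=\bigotimes\xi_p^0$ that gives Riemann's $\theta[0,0]$. In the coordinates of Section~\ref{section2}, $\xi^0$ is the indicator function of $\ell\widehat\Z^g$.

\begin{definition}
\label{definition4.3}
Fix a finite set $S$ of primes and an integer $r_0\geq1$, both to be enlarged below. We require $S$ to contain $2$, $3$, the primes that divide the discriminant of $O$ over $\Z$, and the primes for which $G(\Z_p)$ does not fix $\xi^0_p$. A square $n$ is \emph{good} if $p^{r_0}\mid n$ for all $p\in S$. Let $K_n=\prod K_{n,p}\subset G(\widehat\Z)$ be the open normal subgroup given by the congruences that define $\Gamma_n$.
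\end{definition}

We take $r_0$ so large that $K_n$ fixes $\xi^0$ whenever $n$ is good. Since $K_n$ acts on $V_n$ by scalars, it then acts trivially. Thus, for good $n$, no multiplier remains: $\MM_k(n)$ is the full space $\MM_k^{K_n}$ of forms of weight $k$ on $\Gamma_n$, and $L^2$ is the canonical bundle of $X_n$.

The functions $\nu(\delta)$ and $\Phi(\delta)=t_\delta(0)$ make sense on $G(\A_f)$, and for good $n$ they are bi-invariant under $K_n$. They are products of local factors over the primes $p$ of $\Q$, and even over the primes $\pp$ of $F$. Each $\Phi_\pp$ is normalized by $\Phi_\pp(1)=1$. The proof of Lemma~\ref{lemma2.3} is local, so $\abs{\Phi_\pp}\leq\nu_\pp^{-1/2}$. For good $n$, define operators on $\MM_3(n)$ by
\[
U_m=\sum_{\delta\in K_n\backslash G(\A_f),\ \nu(\delta)=m}\Phi(\delta)^3R(\delta^{-1}),
\qquad U^{(p)}=\sum_{j\geq0}U_{p^j}.
\]
We have $U_1=1$ by~\eqref{eq:support}, and $U_{mm'}=U_mU_{m'}$ for coprime $m$ and~$m'$.

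\begin{lemma}
\label{lemma4.4}
For all $p$ and $n$, with a constant independent of $S$ and $r_0$,
\begin{equation}
\label{eq:tail}
\sum_{\delta\in K_{n,p}\backslash G(\Q_p),\ \nu_p(\delta)>1}\nu_p(\delta)^{-11/8}\ll p^{-3/4}.
\end{equation}
For good $n$, the sum $\Sigma_p=\sum_{j\geq1}p^{j/8}\norm{U_{p^j}}$ is at most the left side of~\eqref{eq:tail}. If moreover $p\nmid n$, then $\Sigma_p\ll p^{-5/4}$.
\end{lemma}

\begin{proof}
The second assertion follows from $\abs{\Phi_p}^3\leq\nu_p^{-3/2}$. For the others, we may treat each prime $\pp\mid p$ separately. Let $\oo$ be the valuation ring of $F_\pp$, with residue field of size $q$. Enlarge $O_\pp$ to a maximal order, and replace $K_{n,\pp}$ by the principal congruence subgroup of level $n$ in that order. This changes $\nu_\pp$ by a bounded factor and $K_{n,\pp}$ by a bounded index, and it changes nothing for almost all $\pp$.

For a maximal order, $\nu_\pp(\delta)=q^{2j}$ for some $j\geq0$. We claim that at most $(j+1)q^{2j}$ cosets have a given $j$. If $O_\pp=M_2(\oo)$, then $q^j$ is the index of $\{u\in\oo^2\mid\delta u-u\in n\oo^2\}$ in $\oo^2$. The first part of Lemma~\ref{lemma3.3} and the bound~\eqref{eq:count} hold over $\oo$ with the same proofs, and with $d=2$ they give the claim. If $B_\pp$ is a division algebra with uniformizer $\varpi$, then $\delta\equiv1\bmod n\varpi^{-j}$. Each step of the congruence filtration has index at most $q^2$, so the claim holds again. Now~\eqref{eq:tail} follows from $\sum_{j\geq1}(j+1)q^{-3j/4}\ll q^{-3/4}$.

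Let $p\nmid n$, so that $p\notin S$. The terms with $j\geq2$ contribute $O(q^{-3/2})$. The terms with $j=1$ form one double coset of $\SL_2(\oo)$, of degree $q^2+q$. On it, $\Phi_\pp^3$ is a constant of absolute value $\leq q^{-3}$. The Hecke operator of this double coset is self-adjoint, with eigenvalues $q(\alpha^2+\alpha^{-2})+q-1$ in terms of the Satake parameters $\alpha^{\pm1}$. Our forms transfer to cusp forms on $\mathrm{GL}_2$ over $F$ by~\cite{LL,JL}, and so $\abs\alpha^{\pm1}\leq q^{1/4}$ by~\cite{GJ}. These terms therefore contribute $O(q^{1/4-3+3/2})=O(q^{-5/4})$.
\end{proof}

We now enlarge $S$, once and for all, so that $\Sigma_p\leq1/2$ for $p\notin S$. Then $U^{(p)}$ is invertible for those $p$. At the primes in $S$, invertibility will come from the solvability of a local equation.

\begin{lemma}
\label{lemma4.5}
Put $Q(u)=u\mu^{-1}\bar u$, and let $\NN$ be the closed subgroup generated by $Q(O_p)$ in the pure quaternions of $B\otimes\Q_p$. The image of Haar measure on $O_p^3$ under the map $Q(u_1)+Q(u_2)+Q(u_3)$ is bounded below by a positive multiple of Haar measure on $\NN$.
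\end{lemma}

\begin{proof}
The group $\NN$ is compact. By the implicit function theorem, it suffices to show that each $y\in\NN$ has a preimage at which the map is a submersion. We may work at one prime $\pp$ of $F$, and we write $O$ for $O_\pp$.

We first find $a_1,a_2,a_3\in O\cap F_\pp[\mu]$ such that $\sum\nrd a_i=0$ and $a_1-a_2$ is a unit. If $\pp$ is odd, take $a_1=1$, solve $a_2^2+a_3^2=-1$ in $\oo$, and change the sign of $a_2$ if necessary. Let $\pp\mid2$. The two-sided ideal $\mu O$ is a power of the radical of $O$. So some $F_\pp$-multiple $\mu_0\in O$ of $\mu$ has a norm $d$ of valuation $0$ or~$1$. If $d$ is a unit, choose $t\in\oo$ with $dt^2\equiv-1\bmod\pp$, and solve $s^2+s+1+dt^2=0$ in $\oo$ by Hensel's lemma. Then $(s+1+t\mu_0,\ s+t\mu_0,\ 1)$ is a suitable triple. If $d$ is a uniformizer, then $\oo[\mu_0]$ is the valuation ring of the field $F_\pp(\mu)$. The quadratic form $\sum\nrd a_i$ has six variables, so it has a nontrivial zero. Scale this zero so that the $a_i$ are integral and one is a unit. They cannot all be congruent modulo $\mu_0$, because $3$ is a unit. After renumbering, we have the required triple.

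Put $\NN_0=\{z-\bar z\mid z\in\mu^{-1}O\}$, an open subgroup of the pure quaternions. We have $Q(u+v)-Q(u)-Q(v)=z-\bar z$ with $z=u\mu^{-1}\bar v$. So $\NN_0\subset\NN$, and $Q$ induces an additive surjection $O\to\NN/\NN_0$. Choose $u$ with $Q(u)\equiv y\bmod\NN_0$. Since $a_1-a_2$ is a unit, there are $v_1,v_2\in O$ with $v_1+v_2=u$ and $v_1\bar a_1+v_2\bar a_2=1$. For $x\in O$ we have $Q(xa_i)=\nrd(a_i)Q(x)$, and therefore
\[
Q(v_1+xa_1)+Q(v_2+xa_2)+Q(xa_3)=Q(v_1)+Q(v_2)+z-\bar z,\qquad z=\mu^{-1}\bar x .
\]
The right side is an affine function of $x$ that maps $O$ onto the open set $y+\NN_0$. This gives both the preimage and the submersion.
\end{proof}

\begin{proposition}
\label{proposition4.6}
If $r_0$ is large enough, then $\norm{U^{(p)}f}\gg\norm f$ for all $p\in S$, all good $n$, and all $f\in\MM_3(n)$.
\end{proposition}

\begin{proof}
Let $t\geq1$, and put $J=\{\delta\in G(\Q_p)\mid\delta-1\in np^{-t}O_p\}$. Outside $J$ we have $\nu_p(\delta)>p^t$. By~\eqref{eq:tail}, those terms of $U^{(p)}$ have total norm $O(p^{-t/8})$. We will show that the sum over $J$ is bounded below by a constant $c_1>0$ independent of $t$, provided that $r_0$ is large in terms of $t$. The proposition follows by choosing first $t$ and then~$r_0$.

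For large $r_0$, the set $J$ is a subgroup of $G(\Z_p)$ that fixes $\xi_p^0$, and its elements are $\equiv1\bmod2\ell$. As $u$ runs over representatives of $O_p/\ell O_p$, the vectors $\rho(u)\xi_p^0$ form a basis of the $p$-component of $V_n$. Since $\rho(2\ell O_p)$ fixes $\xi_p^0$, equation~\eqref{eq:heis} gives, for $\delta\in J$,
\[
\omega_p(\delta)\rho(u)\xi_p^0=\rho(\delta u)\xi_p^0=\chi_{Q(u)}(\delta)\,\rho(u)\xi_p^0,
\qquad
\chi_y(\delta)=\psi_p\bigl(-\Tr\trd(y\bar\delta)/2\bigr).
\]
Thus each $\chi_{Q(u)}$ is a character of $J/K_{n,p}$, and $\Phi_p|_J$ is the average of these characters over $u\in O_p$.

Their common kernel is exactly $K_{n,p}$. Indeed, suppose that $E(u,\delta u)\equiv0\bmod2n$ for all $u$. Polarizing gives $(\delta-1)(1+\delta^{-1})=\delta-\delta^{-1}\in2nO_p$. As $1+\delta^{-1}$ is twice a unit, we get $\delta\equiv1\bmod n$, and so $\delta\in K_{n,p}$. Hence $J/K_{n,p}$ is abelian, and $y\mapsto\chi_y$ identifies its dual with a quotient $\NN/\NN'$.

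Decompose $\MM_3(n)$ into orthogonal eigenspaces for $J$. On the $\chi_y$-eigenspace, the sum over $J$ acts by the scalar
\[
\sum_{\delta\in J/K_{n,p}}\Phi_p(\delta)^3\chi_y(\delta)^{-1}
=[\NN:\NN']\cdot\vol\Bigl\{(u_i)\in O_p^3\Bigm|\sum Q(u_i)\in y+\NN'\Bigr\},
\]
where $\vol(O_p^3)=1$. By Lemma~\ref{lemma4.5}, this is at least a constant $c_1>0$ that does not depend on $y$ or~$\NN'$.
\end{proof}

We fix such an $r_0$. Let $w(n)$ be the number of primes dividing $n$.

\begin{proposition}
\label{proposition4.7}
There is a constant $C$ such that, for every good $n$, the codimension of $\RR_3(n)$ in $\MM_3(n)$ is at most $C^{w(n)}$.
\end{proposition}

\begin{proof}
Let $T$ be the integral operator with kernel $\kappa^3$. Write $T=T'+T''$ according to Proposition~\ref{proposition4.2}. The kernel of $T''$ is $O(N^{-3})$, and $\vol(X_n)\ll N^3$. So $T''$ has bounded Hilbert--Schmidt norm.

By~\eqref{eq:cosh}, the integral on the right of~\eqref{eq:reproduce} equals $2\pi(1-c^4)$ when $k=3$. Unfolding as in~\eqref{eq:unfold}, we find that on $\MM_3(n)$
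\[
T'=2\pi\sum_{m\leq(c_0N)^2}\bigl(1-m^2(c_0N)^{-4}\bigr)U_m .
\]
By Lemma~\ref{lemma4.4}, $\sum_mm^{1/8}\norm{U_m}\leq\prod_p(1+\Sigma_p)\leq C_1^{w(n)}$ for a constant $C_1$. So $U=\sum_mU_m=\prod_pU^{(p)}$ converges. Since $\min(1,x^2)\leq x^{1/8}$ for $x\geq0$, we have
\[
\norm{T'-2\pi U}\ll N^{-1/4}C_1^{w(n)} .
\]
On the other hand, $\norm{Uf}\geq C_2^{-w(n)}\norm f$ for a constant $C_2$. This follows from Proposition~\ref{proposition4.6}, the bound $\Sigma_p\leq1/2$ for $p\notin S$, and the bound $\sum_{p\nmid n}\Sigma_p\ll1$. As $w(n)=o(\log n)$, we conclude that $\norm{T'f}\geq C_2^{-w(n)}\norm f$ for all but finitely many good $n$. The exceptions can be absorbed into $C$.

If $f\in\MM_3(n)$ is orthogonal to $\RR_3(n)$, then $Tf=0$, so $\norm{T''f}=\norm{T'f}$. Sum the squares over an orthonormal basis of the orthogonal complement. We find that its dimension is $O(C_2^{2w(n)})$.
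\end{proof}

\section{Generation in weights $\geq3$, and equations for Shimura curves}
\label{section5}

We keep the notation of Section~\ref{section4}. Recall that $\RR(\ell^2)$ is generated by the theta constants~\eqref{eq:char} of the $\ell$-torsion points.

\begin{theorem}
\label{theorem5.1}
There is an even integer $\ell_0$, depending only on $(O,\mu)$, with the following property. If $\ell$ is a multiple of $\ell_0$ and $n=\ell^2$, then $\RR(n)$ contains every modular form of weight $\geq3$ on $\Gamma_n$.
\end{theorem}

\begin{proof}
For good $n$, let $\mathcal Z(n)$ be the orthogonal complement of $\RR_3(n)$ in $\MM_3(n)$. It is stable under $G(\widehat\Z)$. We first show that all the $\mathcal Z(n)$ lie in a single space $\MM_3(n_1)$.

Let $\sigma=\bigotimes\sigma_p$ be an irreducible $G(\widehat\Z)$-subspace of $\mathcal Z(n)$. Remove from $n$ all the primes $p\notin S$ for which $\sigma_p$ is trivial, and call the result $n'$. Then $n'$ is good and $\sigma\subset\MM_3(n')$. Since $\RR_3(n')\subset\RR_3(n)$, we have $\sigma\subset\mathcal Z(n')$.

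For $p\notin S$, a nontrivial $\sigma_p$ has dimension at least $(p-1)/2$. To see this, note that it contains a nontrivial character of the upper unipotent subgroup of some factor $\SL_2(\oo)$. The diagonal matrices whose entries are $(p-1)$st roots of unity move this character through an orbit of size $(p-1)/2$. Proposition~\ref{proposition4.7} now gives
\[
\prod_{p\mid n',\ p\notin S}\frac{p-1}2\ \leq\ \dim\sigma\ \leq\ C^{w(n')} .
\]
Hence the primes dividing $n'$ are bounded, and then so is $\dim\sigma$. Each $G(\Z_p)$ is a compact $p$-adic Lie group with semisimple Lie algebra. It has finitely many open subgroups of each index, and these have finite abelianizations. By Jordan's theorem, it has only finitely many irreducible representations of each dimension. So the possible $\sigma$ fall into finitely many isomorphism classes. They are all trivial on one $K_{n_1}$, with $n_1$ good, and this proves our claim.

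We next show that $\MM_3(n_1)\subset\RR_3(n_0)$ for some good $n_0$. Choose a prime $p\nmid n_1$, and put
\[
\MM^\infty=\bigcup_r\MM_3(n_1p^{2r}),\qquad\RR^\infty=\bigcup_r\RR_3(n_1p^{2r}).
\]
Both spaces are stable under $G(\Q_p)$; for $\RR^\infty$ this is because every Schwartz function at $p$ is allowed. By Proposition~\ref{proposition4.7}, the quotient $\MM^\infty/\RR^\infty$ has dimension at most $C^{w(n_1)+1}$. The group $G(\Q_p)=\prod_{\pp\mid p}\SL_2(F_\pp)$ has no proper open normal subgroup, so it acts trivially on this quotient. Since $\MM^\infty$ is admissible and unitary, the quotient lifts to a subspace of vectors fixed by $G(\Q_p)$. But $G(\Q)G(\Q_p)$ is dense in $G(\A)$. So such a vector is a constant function on $G(\A)$, and it vanishes because it has weight~$3$. Thus $\RR^\infty=\MM^\infty$, and we can take $n_0=\ell_0^2=n_1p^{2r}$ with $r$ large.

Now let $\ell_0\mid\ell$. Then $\mathcal Z(n)\subset\MM_3(n_1)\subset\RR_3(n_0)\subset\RR_3(n)$, so $\mathcal Z(n)=0$. This proves the theorem in weight~$3$.

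For higher weights we use the standard method of kernel bundles~\cite{Lazarsfeld}. Put $V=\RR_1(n)$, and let $\KK$ be the kernel of the surjection $V\otimes\OO_{X_n}\to L$. It has determinant $L^{-1}$ and rank $d=\dim V-1$. Since $\Sym^3V$ maps onto $\MM_3(n)$, we may enlarge $\ell_0$ so that $X_n$ has genus $\geq4$ and $d\geq3$. For $j\geq1$, the global sections of $\bigwedge^j\KK$ form the kernel of the Koszul map $\bigwedge^jV\to\bigwedge^{j-1}V\otimes V$, and this kernel is zero. The canonical bundle is $L^2$, so $H^1(\bigwedge^i\KK\otimes L^k)$ is dual to $H^0(\bigwedge^{d-i}\KK\otimes L^{3-k})$. As $L$ has a nonzero section, we conclude that
\begin{equation}
\label{eq:koszul}
H^1\bigl(X_n,\textstyle\bigwedge^i\KK\otimes L^k\bigr)=0\qquad\text{for }i\in\{1,2\}\text{ and }k\geq3 .
\end{equation}
The case $i=1$ gives $V\cdot\MM_k(n)=\MM_{k+1}(n)$ for all $k\geq3$, which completes the proof.
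\end{proof}

The Eisenstein series of~\cite{KM} also generate in weight~$2$. For theta constants there can be a local obstruction.

\begin{proposition}
\label{proposition5.2}
Let $F=\Q$, let $O$ be a maximal order of discriminant $D\equiv1\bmod4$, and let $\mu^2=-D$. Then no nonzero form of weight~$2$ on $\Gamma$ belongs to $\RR(\ell^2)$, for any $\ell$. Such forms exist, for instance, when $D=21$. Hence the bound $3$ in Theorem~\ref{theorem5.1} cannot be lowered in general.
\end{proposition}

\begin{proof}
The space $\RR_2(\ell^2)$ lies in the image of an equivariant map $\omega_f\otimes\omega_f\to\MM_2$. So it suffices to show that $\omega_2\otimes\omega_2$ has no nonzero vector fixed by $G(\Z_2)=\SL_2(\Z_2)$.

As a symplectic representation of $\SL_2(\Q_2)$, the space $B\otimes\Q_2$ is the tensor product of the standard plane with a binary quadratic space. Right multiplication by $\mu$ acts on the binary space with adjoint $-\mu$, so its form is a multiple of $x^2+Dy^2$. Since $\SL_2(\Q_2)$ is perfect, it follows that $\omega_2\otimes\omega_2$ is the usual Weil representation attached to a multiple $q$ of $x^2+Dy^2+z^2+Dw^2$. Now $D$ is a sum of two squares in $\Q_2$. So $q$ is similar to the sum of four squares, and is anisotropic.

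Hence $\Xi=\{v\mid q(v)\in\Z_2\}$ is a lattice. Its dual $\Xi^*$ is strictly larger, because an even unimodular $\Z_2$-lattice of rank $4$ is isotropic. A Schwartz function fixed by $\SL_2(\Z_2)$ is supported on $\Xi$, and so is its Fourier transform. It is thus supported on $\Xi$ and periodic under $\Xi^*$, which forces it to vanish. Finally, the Shimura curve of discriminant $21$ has genus~$1$.
\end{proof}

We finish with the analog of~\cite[Theorem~5.5]{KM}, and we follow the interpolation argument given there.

\begin{theorem}
\label{theorem5.3}
Let $\ell$ be a multiple of $\ell_0$, and let $n=\ell^2$.
\begin{enumerate}
\item The theta constants of the $\ell$-torsion points embed $X_n$ in projective space. The homogeneous ideal of the image is generated in degrees $\leq4$.
\item Fix $Z_0\in\DD$. There is an integer $t\geq1$, independent of $\ell$, such that the quartics containing $X_n$ are the solutions of an explicit linear system. Its coefficients are polynomials, over a cyclotomic field, in the theta constants of the $t\ell$-torsion points of the one abelian variety $A_{Z_0}$.
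\end{enumerate}
\end{theorem}

\begin{proof}
The genus is at least $4$, so $L^3$ is very ample. All of its sections are cubics in $V=\RR_1(n)$, so $V$ gives an embedding. The minimal generators of degree $k+1$ of the kernel of $\Sym V\to\RR(n)$ are counted by the homology of
\[
\textstyle\bigwedge^2V\otimes\RR_{k-1}(n)\longrightarrow V\otimes\RR_k(n)\longrightarrow\RR_{k+1}(n).
\]
If $k\geq4$, we may replace $\RR$ by $\MM$ throughout, by Theorem~\ref{theorem5.1}. The kernel of the second map is then $H^0(\KK\otimes L^k)$. The exact sequence
\[
\textstyle0\to\bigwedge^2\KK\otimes L^{k-1}\to\bigwedge^2V\otimes L^{k-1}\to\KK\otimes L^k\to0
\]
and~\eqref{eq:koszul} show that the homology vanishes. This proves~(1).

For (2), choose an integer $s>\vol(\Gamma\backslash\DD)/\pi$. The orbit $G(\Q)Z_0$ is dense in $\DD$. So there are $\delta_1,\dots,\delta_s\in G(\Q)$ such that the $\delta_iZ_0$ give distinct non-elliptic points of $\Gamma\backslash\DD$. The points $\gamma\delta_iZ_0$, for $\gamma\in\Gamma$, then give more than $\vol(X_n)/\pi=4\deg L$ distinct points of $X_n$. Hence a quartic contains $X_n$ if and only if it vanishes at all of them. This is our linear system.

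Choose $t$ with $t\delta_i\in O$ for all $i$. Then $\omega_f(\gamma\delta_i)^{-1}$ maps $V_n$ into $V_{t^2n}$. Its matrix is given by the theta transformation formula, and has cyclotomic entries up to a common scalar. By~\eqref{eq:transf}, the projective coordinates of $\gamma\delta_iZ_0$ are obtained by applying this matrix to the theta constants of order $(t\ell)^2$ at~$Z_0$.
\end{proof}

\begin{remark}
\label{remark5.4}
If the polarized abelian variety $A_{Z_0}$ is defined over a number field, then the ratios of its theta constants are algebraic~\cite{MumfordEq}. The linear system then has coefficients in a number field, and can be solved exactly. For a maximal order of discriminant $6$ over $\Q$ we have $\vol(\Gamma\backslash\DD)=2\pi/3$, so one can take $s=t=1$ for any non-elliptic~$Z_0$.
\end{remark}

\end{document}
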